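\documentclass[aps,prd,preprint,amsmath,amssymb,eqsecnum]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}
\title{Exact growth-rate laws and instability range of a charged massive scalar field around a Kerr-Sen black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr-Sen black holes are known to be super-radiantly unstable to charged massive scalar fields. Bernard obtained the ratio $\omega_I/(\omega_c-\omega_R)$ for near-extremal black holes and large field mass $\mu$, where $\omega_R+i\omega_I$ is the mode frequency and $\omega_c$ is the critical frequency. We prove a formula for the limit of this ratio which needs no large-mass approximation, and which shows that the earlier expression is too large by a factor of two. We then remove the near-extremal restriction. For every nonzero spin we construct growing modes which accumulate at $\omega=\mu$, and we express their asymptotic growth rates through a single amplification factor. It follows that every rotating Kerr-Sen or Kerr black hole is unstable for every $\mu>0$ and every field charge. For subextremal black holes and $\mu>\omega_c$, the number of growing modes equals the number of stationary scalar clouds heavier than the field. This fixes the interval of unstable masses and proves a conjecture of Shlapentokh-Rothman. Finally, we evaluate the eikonal growth exponent for every spin and show that, in contrast with the Kerr-Newman case, the optimal charge-to-mass ratio is zero.
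\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A rotating or charged black hole stores energy which can be extracted by classical processes. One of them is super-radiance \cite{Zeldovich,Press}. A scalar wave with charge $q$ and azimuthal index $m$ is amplified by the black hole if
\be\label{wc}
0<\omega<\omega_c\equiv m\Omega_H+q\Phi_H ,
\ee
where $\Omega_H$ and $\Phi_H$ are the angular velocity and the electric potential of the horizon. A field mass $\mu$ confines waves with $\omega^2<\mu^2$, and a wave which is both amplified and confined can grow exponentially \cite{Damour}. At $\omega=\omega_c$ one finds instead stationary bound states, called scalar clouds \cite{HodCloud,Herdeiro}.

The growth rate $\omega_I=\im\omega$ has been computed analytically in limiting regimes. For a black hole of mass $M$, the case $M\mu\ll1$ was treated for Kerr \cite{Detweiler}, Kerr-Newman \cite{Furuhashi} and Kerr-Sen \cite{Siahaan} black holes. Zouros and Eardley \cite{Zouros} treated Kerr black holes with $M\mu\gg1$. Near extremality the frequencies close to $\omega_c$ can be found by asymptotic matching \cite{HodHod,Rosa}. Adapting Hod's Kerr-Newman calculation \cite{Hod}, Bernard \cite{Bernard} obtained in this way
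\be\label{old}
\frac{\omega_I}{\omega_c-\omega_R}\simeq\frac{e^{-2\pi(m-\sigma)}}{2\sigma}
\ee
for a near-extremal Kerr-Sen black hole with $M\mu\gg1$. Here $\sigma$ is defined in Eq.~(\ref{sigma}), and we have used that the combination $2b\omega+k$ of Ref.~\cite{Bernard} tends to $m$ in this regime. Bernard also expected a nontrivial dependence on $q/\mu$ like that of Ref.~\cite{Hod}, where the optimal ratio is nonzero.

Numerical studies indicate that the instability ends at the mass of the heaviest cloud \cite{HuangKN,Richartz}, and the Kerr-Sen clouds were computed in Ref.~\cite{HuangKS}. Instability regions have also been inferred from a truncation condition for confluent Heun series \cite{Baybay}, but that condition alone does not enforce the boundary conditions. The closest rigorous work is due to Shlapentokh-Rothman \cite{SR}. On subextremal Kerr he constructed growing modes for $\mu$ in intervals of unspecified length next to a sequence of cloud masses. He conjectured that a whole interval $(\omega_c,\omega_c+\epsilon)$ is unstable, and he expected an instability in the extremal case too.

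The aim of this paper is to remove the large-mass and the near-extremal restrictions from Eq.~(\ref{old}), with controlled errors. We obtain four results.
\begin{enumerate}
\item The right-hand side of Eq.~(\ref{old}) is replaced by the exact limit (\ref{ratio1}), valid for finite $m$ and $M\mu$. Its eikonal value is one half of Eq.~(\ref{old}).
\item For every nonzero spin, extremal or not, and for $qQ/M<\mu<\omega_c$, where $Q$ is the black hole charge, there are infinitely many growing modes. They obey the law (\ref{ratio2}).
\item For subextremal black holes we count the growing modes when $\mu>\omega_c$. For $qQ<M\mu$ we obtain the necessary and sufficient condition (\ref{criterion}) for instability.
\item For every spin, the eikonal exponent of the modes in item 2 is optimal at $q=0$. Its optimal value is given by Eqs.~(\ref{Sstar}) and (\ref{Sext}).
\end{enumerate}

Section~\ref{sec:field} sets up the field equation. In Sec.~\ref{sec:regions} we construct the radial solutions and derive two resonance conditions. Section~\ref{sec:inst} contains the first three results, and Sec.~\ref{sec:eik} contains the fourth, together with a comparison with Refs.~\cite{Zouros,Hod,Bernard}. Section~\ref{sec:sum} is a summary. We set $G=\hbar=c=1$.

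\section{The Scalar Field in Kerr-Sen Spacetime}
\label{sec:field}

The Einstein-frame metric and the gauge potential of the Kerr-Sen solution \cite{Sen} are
\begin{align}
ds^2&=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\frac{\sin^2\theta}{\Sigma}\big[(\Delta+2Mr)d\phi-a\,dt\big]^2,\\
A&=-\frac{Qr}{\Sigma}(dt-a\sin^2\theta\,d\phi),
\end{align}
where $b=Q^2/2M$ and
\be
\Delta=r^2-2(M-b)r+a^2=(r-r_+)(r-r_-),\qquad \Sigma=\Delta+2Mr-a^2\sin^2\theta .
\ee
We assume $0<a\le M-b$, so that $a\le M$ and $a\le r_+$. The Kerr metric is the case $Q=0$. One has $\Omega_H=a/2Mr_+$ and $\Phi_H=Q/2M$. We write
\be
s=r-r_+,\qquad d=\tfrac12(r_+-r_-),\qquad \Delta=s(s+2d).
\ee

For $\Psi=e^{-i\omega t+im\phi}R(r)S(\theta)$, the equation $[(\nabla-iqA)^2-\mu^2]\Psi=0$ with $\mu>0$ separates \cite{Bernard,HuangKS}. The separated equations can be arranged as
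\begin{gather}
-\frac{1}{\sin\theta}(\sin\theta\,S')'+\Big(\frac{m^2}{\sin^2\theta}-a^2p^2\sin^2\theta\Big)S=\lambda S,\label{ang}\\
(\Delta R')'+\Big[\frac{P^2}{\Delta}-p^2\Delta+2\alpha r-\lambda\Big]R=0,\label{rad}
\end{gather}
where
\begin{gather}
p=\sqrt{\mu^2-\omega^2},\qquad K=2M\omega-qQ,\qquad \alpha=\omega K-M\mu^2,\qquad \nu=\alpha/p,\\
P=Kr-am=Ks+g,\qquad g=2Mr_+(\omega-\omega_c).
\end{gather}
For real $p^2$ the angular eigenvalues $\lambda_l$, $l\ge|m|$, are real and simple, so each is holomorphic in $p^2$ near the real axis. Comparison with spherical harmonics gives
\be\label{lam}
\lambda_l\ge l(l+1)-a^2p^2\quad\text{for }p^2\ge0,\qquad\text{with equality at }p=0 .
\ee

A \emph{growing mode} is a solution with $\omega_I>0$ which is ingoing at the horizon, $R\sim\exp(-i\int P\,dr/\Delta)$, and which decays at infinity, $R\sim r^{\nu-1}e^{-pr}$ with $\re p>0$. Complex conjugation maps $(\omega,m,q)$ to $(-\bar\omega,-m,-q)$ and preserves growth. We may therefore assume $\omega_c\ge0$.

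We shall use repeatedly the following theorem on irregular singular points (Ref.~\cite{Olver}, Chap.~7). Let $F=k^2-2k\beta/x+O(x^{-2})$ be holomorphic at $x=\infty$, with $k\neq0$. Then $u''=Fu$ has a unique solution with
\be\label{irr}
u=e^{-kx}x^{\beta}\,[1+O(1/x)]\qquad\text{in closed subsectors of }|\arg(kx)|<\tfrac{3\pi}{2}.
\ee
This relation may be differentiated, and the solution inherits continuous or holomorphic dependence on parameters from $F$.

\section{Solutions in the Near, Far, and Overlap Regions}
\label{sec:regions}

\subsection{Near region}
\label{sec:near}

Let $\omega_I\ge0$ and $g\ne0$, and choose $s_0>0$ with $|K|s_0\le|g|/2$. Put $R=e^{-i\chi}v$ with $\chi=\int_{s_0}^sP\,ds/\Delta$. Equation (\ref{rad}) becomes
\be
(e^{-2i\chi}\Delta v')'=e^{-2i\chi}Uv,\qquad U=iK+p^2\Delta-2\alpha r+\lambda .
\ee
The ingoing solution $R_H$ is determined by
\be\label{volt}
v(s)=1+\int_0^s\mathcal K(s,x)U(x)v(x)\,dx,\qquad
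\mathcal K(s,x)=\int_x^s\frac{e^{2i[\chi(x')-\chi(x)]}}{\Delta(x')}\,dx' .
\ee
Since $\im P=2Mr\omega_I\ge0$, the exponential has modulus at most one. On $(0,s_0]$ we also have $|P|\ge|g|/2$. Writing $e^{2i\chi}/\Delta=(e^{2i\chi})'/2iP$ and integrating by parts, we find
\be\label{kernel}
|\mathcal K(s,x)|\le 3/|g|,\qquad 0<x<s\le s_0,
\ee
for all $d\ge0$. The iteration series of Eq.~(\ref{volt}) therefore converges. By dominated convergence $R_H$ and $R_H'$ are continuous in all the parameters, including at $\omega_I=0$ and at $d=0$. They are holomorphic in $\omega$ for $\omega_I>0$.

For real $\omega$ the radial flux is independent of $r$, and its value at $s\to0$ is
\be\label{flux}
\im(\Delta\bar R_HR_H')=-g .
\ee
If $d>0$, the horizon is a regular singular point and $R_H$ is a multiple of the Frobenius solution
\be\label{frob}
s^{-ih}[1+O(s)],\qquad h=g/2d .
\ee
This solution also satisfies Eq.~(\ref{flux}), and it is holomorphic in a full neighborhood of $\omega=\omega_c$.

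\subsection{Far region}
\label{sec:far}

The function $u=\Delta^{1/2}R$ obeys
\be\label{F}
u''=Fu,\qquad F=p^2-\frac{2\alpha r-\lambda}{\Delta}-\frac{P^2+d^2}{\Delta^2}=p^2-\frac{2\alpha}{r}+O(r^{-2}).
\ee
For $p\ne0$, Eq.~(\ref{irr}) supplies the decaying solution $u_\infty\sim e^{-pr}r^\nu$. We need a representation of $u_\infty$ which remains useful as $\omega\to\mu$, when the outer turning point moves to infinity. We obtain one by the classical device of going around the turning point in the complex plane.

Fix $l$ and suppose that
\be\label{alpha0}
\alpha_0\equiv\alpha|_{\omega=\mu}=\mu(M\mu-qQ)>0 .
\ee
The relation $\nu^{-2}=(\mu^2-\omega^2)/\alpha^2$ can be inverted near $\omega=\mu$. The inverse is a convergent series in $\nu^{-2}$ with real coefficients,
\be\label{omnu}
\omega=\mu-\frac{\alpha_0^2}{2\mu\nu^2}+O(\nu^{-4}).
\ee
Let $\re\nu\to+\infty$ with $\im\nu$ bounded. Then $\re p>0$ and $\re p^2>0$. Hence there is a fixed large $X>r_+$ such that $\re F>0$ on the \emph{negative} half-line $r\le-X$. On this half-line $(|u|^2)''=2|u'|^2+2\re F\,|u|^2\ge0$, so every bounded solution has nondecreasing modulus.

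Let $w\sim C_\nu\, e^{pr}(-r)^{-\nu}$ be the solution which decays as $r\to-\infty$. By monotonicity we may normalize it by $w(-X)=1$, and then $|w|\le1$ for $r\le -X$. As $\nu\to\infty$, every subsequential limit of $w$ is a bounded solution of the $\omega=\mu$ equation with value one at $-X$. Monotonicity, applied to a difference, shows that there is only one such solution, $w^0$. Thus $w\to w^0$ locally in $C^1$. Equation (\ref{irr}) in the variable $\sqrt{-r}$ shows that $w^0$ is asymptotic to a multiple of $(-r)^{1/4}e^{-\sqrt{-8\alpha_0r}}$.

Continue $w$ to $r\ge X$ through the upper and the lower half-plane, and call the results $w_+$ and $w_-$. They converge to the corresponding continuations of $w^0$, which satisfy
\be\label{w0}
w_+^0\sim \text{const}\times r^{1/4}e^{i\sqrt{8\alpha_0r}}\quad(0\le\arg r\le\pi),\qquad w_-^0=\overline{w_+^0}\quad(r\ge X).
\ee
These are the outgoing and the incoming wave at $\omega=\mu$. In particular $w_+$ and $w_-$ are independent for large $\nu$.

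On the ray $\arg r=\pm\pi/2$ the asymptotic forms of both $u_\infty$ and $w_\pm$ are valid, and $(-r)^{-\nu}=e^{\pm i\pi\nu}r^{-\nu}$. Evaluating the constant Wronskians at infinity along these rays gives
\be
u_\infty w_\pm'-u_\infty'w_\pm=2pC_\nu e^{\pm i\pi\nu}.
\ee
Consequently $u_\infty$ is proportional to $w_+-e^{2\pi i\nu}w_-$. If we expand
\be\label{Z}
\Delta^{1/2}R_H=Z_+w_++Z_-w_- ,
\ee
the two boundary conditions hold together if and only if
\be\label{res2}
Z_-+e^{2\pi i\nu}Z_+=0 .
\ee
This resonance condition is exact and holds for any spin.

\subsection{Overlap region}
\label{sec:overlap}

A second resonance condition applies near $\omega_c$ when the black hole is extremal or near-extremal. Fix $M,Q,\mu,q,l,m$ and let $a\to M-b$. In this subsection $p$ and $\nu$ denote their values at $a=M-b$ and $\omega=\omega_c=(m+qQ)/2M$, where $K=m$. We assume that at these values $\mu>\omega_c$ and
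\be\label{sigma}
\sigma^2\equiv m^2+2a\alpha-\lambda_l-\tfrac14>0 ,
\ee
and we take $\sigma>0$. These are the standing assumptions of Ref.~\cite{Bernard}. The matching follows Refs.~\cite{HodHod,Hod,Bernard}, and what we add is the control of its error.

Consider any sequence of parameters, with $\omega_I\ge0$, and of scales $\varepsilon\to0$ such that $d/\varepsilon\to0$ and $g/\varepsilon\to\gamma\ne0$. Take $s_0$ to be a small fixed multiple of $\varepsilon$. In the variable $y=s/\varepsilon$ the kernel of Eq.~(\ref{volt}) converges pointwise, and it is uniformly bounded by Eq.~(\ref{kernel}). Hence $R_H(\varepsilon y)$ converges locally in $C^1$ to the ingoing solution of
\be
(y^2R')'+\Big[\frac{\gamma^2}{y^2}+\frac{2m\gamma}{y}+\sigma^2+\frac14\Big]R=0 ,
\ee
which is a nonzero multiple of the Whittaker function $W_{im,i\sigma}(-2i\gamma/y)$. At fixed $s$, the decaying solution $R_\infty=\Delta^{-1/2}u_\infty$ converges to a nonzero multiple of $s^{-1}W_{\nu,i\sigma}(2ps)$.

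For $\varepsilon\le s\le1$, Eq.~(\ref{rad}) shows that $\psi=s^{1/2}R$ satisfies
\be
(s\partial_s)^2\psi+\sigma^2\psi=O(\varepsilon/s+s)\,\big(|\psi|+|s\psi'|\big).
\ee
Define $c=(c_+,c_-)$ by $\psi=c_+s^{i\sigma}+c_-s^{-i\sigma}$ and $s\psi'=i\sigma(c_+s^{i\sigma}-c_-s^{-i\sigma})$. Then $|c'|\le\text{const}\times(\varepsilon/s^2+1)|c|$. By Gronwall's inequality the relative change of $c$ between $s=\varepsilon Y$ and $s=1/Y$ is $O(1/Y)$, uniformly in $\varepsilon$.

We evaluate $c$ for $R_H$ at the first of these points and for $R_\infty$ at the second, using \cite{DLMF}
\be
W_{k,i\sigma}(x)=\sum_\pm\frac{\Gamma(\mp2i\sigma)}{\Gamma(\frac12\mp i\sigma-k)}\,x^{\frac12\pm i\sigma}+O(x^{3/2}),\qquad x\to0 .
\ee
The Wronskian of $R_H$ and $R_\infty$ is proportional to the determinant of the two vectors $c$. Letting first $\varepsilon\to0$ and then $Y\to\infty$, we obtain
\be\label{res1}
\varepsilon^{-\frac12+i\sigma}\Delta(R_HR_\infty'-R_H'R_\infty)=L(\gamma)\big[\Xi\,(-4ipg)^{2i\sigma}-1\big]+o(1).
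\ee
Here $L$ is continuous and nonzero, $|\arg(-ig)|\le\pi/2$, and
\be\label{Xi}
\Xi=\Big[\frac{\Gamma(-2i\sigma)}{\Gamma(2i\sigma)}\Big]^2\,
\frac{\Gamma(\frac12+i\sigma-\nu)}{\Gamma(\frac12-i\sigma-\nu)}\,
\frac{\Gamma(\frac12+i\sigma-im)}{\Gamma(\frac12-i\sigma-im)} .
\ee
Because the sequence was arbitrary, the error is locally uniform in $\gamma$.

\section{Super-radiant Instability of the Kerr-Sen Black Hole}
\label{sec:inst}

\subsection{Modes near the critical frequency}
\label{sec:crit}

We keep the assumptions of Sec.~\ref{sec:overlap}. Substituting Eq.~(\ref{lam}) into Eq.~(\ref{sigma}) gives
\be\label{sigbound}
\sigma^2\le\frac{a}{2M}(m^2-q^2Q^2)+m^2-\big(l+\tfrac12\big)^2-a(2M-a)p^2 ,
\ee
with equality in the limit $p\to0$. Since $\sigma^2>0$ and $\omega_c\ge0$, it follows that $m>|qQ|$ and $\sigma<m/\sqrt2$.

The first two factors in Eq.~(\ref{Xi}) have modulus one. The identity $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$ then gives
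\be\label{modXi}
|\Xi|=\Big[\frac{\cosh\pi(m+\sigma)}{\cosh\pi(m-\sigma)}\Big]^{1/2}
=e^{\pi\sigma}\Big[\frac{1+e^{-2\pi(m+\sigma)}}{1+e^{-2\pi(m-\sigma)}}\Big]^{1/2}.
\ee
On the other hand $|(-4ipg)^{2i\sigma}|=e^{\pi\sigma-2\sigma\arg g}$. The zeros of the bracket in Eq.~(\ref{res1}) are therefore
\be
g=-\varrho\,e^{-i\Theta}e^{-\pi n/\sigma},\qquad n\in\mathbb Z,
\ee
where $\varrho>0$ is fixed by the phase of $\Xi$ and
\be\label{Theta}
\Theta=\frac1{4\sigma}\ln\frac{1+e^{-2\pi(m-\sigma)}}{1+e^{-2\pi(m+\sigma)}}
=\frac\pi2\int_{-1}^1\frac{dx}{e^{2\pi(m+\sigma x)}+1}.
\ee
The integral shows that $0<\Theta<\pi/2$, so these zeros lie in the open upper half-plane.

Take $\varepsilon=e^{-\pi n/\sigma}$, for which $\varepsilon^{2i\sigma}=1$. The left-hand side of Eq.~(\ref{res1}) is holomorphic in $g/\varepsilon$, and it converges uniformly near $-\varrho e^{-i\Theta}$ to a function with a simple zero there. By Hurwitz's theorem it has a zero nearby. Conversely, given any sequence of growing modes with $g\to0$ and $d/g\to0$, take $\varepsilon=|g|$. Equation (\ref{res1}) then forces $\arg g\to\pi-\Theta$. We have proved the following.

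\medskip
\noindent\textbf{Result 1.} \emph{Assume $\mu>\omega_c$ and $\sigma^2>0$ at extremality. For large $n$ and small $d\,e^{\pi n/\sigma}$, including $d=0$, there is a growing mode with $g=-\varrho e^{-i\Theta}e^{-\pi n/\sigma}[1+o(1)]$. Every sequence of growing modes on the branch $\lambda_l$ with $g\to0$ and $d/g\to0$ satisfies}
\be\label{ratio1}
\frac{\omega_I}{\omega_c-\omega_R}\longrightarrow
\tan\Big[\frac1{4\sigma}\ln\frac{1+e^{-2\pi(m-\sigma)}}{1+e^{-2\pi(m+\sigma)}}\Big].
\ee

\subsection{Modes near the field mass}
\label{sec:mass}

We now allow any spin $0<a\le M-b$ and any $l\ge|m|$, and we assume $qQ<M\mu$ and $\mu<\omega_c$. By Secs.~\ref{sec:near} and \ref{sec:far}, the coefficients $Z_\pm$ in Eq.~(\ref{Z}) tend to their values $Z_\pm^0$ at $\omega=\mu$. By Eq.~(\ref{w0}), the flux at $\omega=\mu$ is a positive multiple of $|Z_+^0|^2-|Z_-^0|^2$. By Eq.~(\ref{flux}) it equals $-g>0$. Hence the amplification factor at the mass threshold satisfies
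\be\label{G}
\cG\equiv|Z_+^0/Z_-^0|^2>1 .
\ee

We must show that $\cG$ is finite. For this we use a Laplace transform modeled on Whiting's transformation for massless fields \cite{Whiting}, in its real-frequency form \cite{SR2,TdC}.

Suppose that $Z_-^0=0$. Set $\omega=\mu$ and continue $f=e^{-i\chi}R_H=e^{-2i\chi}v$ to the ray $s=ix$, $x>0$. Equation (\ref{rad}) becomes
\be\label{feq}
(\Delta f'+2iPf)'+(2\alpha_0s+c_0-iK)f=0,\qquad c_0=2\alpha_0r_+-l(l+1),
\ee
with $K$, $g$ and $c_0$ real. By Eq.~(\ref{w0}), $f$ and $f'$ decay as $x\to\infty$ like $e^{-2\sqrt{\alpha_0x}}$ times a power. If $d>0$, then near $s=0$ the function $f$ is $s^{-2ih}$ times a nonvanishing holomorphic function. If $d=0$, then Eq.~(\ref{irr}) in the variable $1/s$ gives $f\sim\text{const}\times s^{-2iK}e^{2ig/s}$, which is $O(e^{-2|g|/x})$. In both cases $\Delta f$ and $\Delta f'+2iPf=e^{-2i\chi}\Delta v'$ vanish at $s=0$.

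Thus $\varphi(\xi)=\int_0^{i\infty}e^{i\xi s}f\,ds$ is smooth for $\xi\ge0$, and Eq.~(\ref{feq}) can be transformed without boundary terms. The substitutions $s\to-i\partial_\xi$ and $\partial_s\to-i\xi$ give
\be\label{dual}
(\xi^2\varphi')'+2i\Pi\varphi'+i\Pi'\varphi+(2g\xi+c_0)\varphi=0,\qquad \Pi=d\,\xi^2-K\xi-\alpha_0 .
\ee
This equation conserves $J=\xi^2\im(\bar\varphi\varphi')+\Pi|\varphi|^2$. Evaluating at $\xi=0$,
\be\label{J}
J=-\alpha_0|\varphi(0)|^2\le0 .
\ee

If $d>0$, Watson's lemma gives $\varphi\sim C\xi^{-1+2ih}$ with $C\ne0$, and $\varphi'=O(\xi^{-2})$, as $\xi\to\infty$. Then $J=d|C|^2>0$, which contradicts Eq.~(\ref{J}).

If $d=0$, then $\varphi$ and $\varphi'$ decay faster than any power, so $J=0$ and $\varphi(0)=0$. The function $\tilde\varphi=\varphi\exp(i\int\Pi\,d\xi/\xi^2)$ has the same modulus as $\varphi$. In the variable $y=1/\xi$ it satisfies
\be
\tilde\varphi_{yy}+\big[\alpha_0^2+2\alpha_0K/y+O(y^{-2})\big]\tilde\varphi=0 .
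\ee
By Eq.~(\ref{irr}) this equation has solutions asymptotic to $e^{\pm i(\alpha_0y+K\ln y)}$, and no nonzero combination of them tends to zero as $y\to\infty$. Hence $\varphi\equiv0$ and $f\equiv0$, which is again a contradiction. So $\cG$ is finite.

We can now choose $\nu_*$ such that
\be
e^{2\pi i\nu_*}=-Z_-^0/Z_+^0,\qquad \im\nu_*=\frac{\ln\cG}{4\pi}>0 .
\ee
In the language of atomic physics, $-\nu_*$ is a complex quantum defect \cite{Seaton}. Put $\nu=n+\zeta$, with $n$ a large integer and $\zeta$ in a small disc about $\nu_*$. Since the series (\ref{omnu}) has real coefficients,
\be
\mu-\omega_R=\frac{\alpha_0^2}{2\mu n^2}[1+o(1)],\qquad
\omega_I=\frac{\alpha_0^2\,\im\zeta}{\mu n^3}[1+o(1)]>0 .
\ee
The left-hand side of Eq.~(\ref{res2}) is holomorphic on the disc. It converges uniformly to $Z_-^0+e^{2\pi i\zeta}Z_+^0$, which has a simple zero at $\nu_*$. Hurwitz's theorem gives solutions $\nu_n=n+\nu_*+o(1)$, and we reach the following conclusion.

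\medskip
\noindent\textbf{Result 2.} \emph{Let $0<a\le M-b$, $qQ<M\mu$ and $\mu<\omega_c$. For each $l\ge|m|$ one has $1<\cG<\infty$, and for every large integer $n$ there is a growing mode with}
\be\label{ratio2}
\omega_I=\frac{\mu(M\mu-qQ)^2}{4\pi n^3}\,\ln\cG\;[1+o(1)],\qquad
\frac{\omega_I}{\mu-\omega_R}=\frac{\ln\cG}{2\pi n}\,[1+o(1)] .
\ee

Given any $\mu>0$ and any $q$, we may arrange $qQ\le0$ by complex conjugation and then choose $m$ so large that $\omega_c>\mu$. Therefore \emph{every rotating Kerr-Sen black hole, extremal or not, has infinitely many growing modes for every $\mu>0$ and every $q$.}

We shall also need the borderline case $\mu=\omega_c$, with $d>0$ and $qQ<M\mu$. Here we take the solution (\ref{frob}) as $R_H$. It is real at $\omega=\mu$, so $|Z_+^0|=|Z_-^0|\ne0$ and $\nu_*$ is real. Hurwitz's theorem still gives solutions $\omega_n\to\mu$ of Eq.~(\ref{res2}) with $\re\omega_n<\mu$. It remains to find the sign of $\im\omega_n$.

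Let $u=\Delta^{1/2}R_H$ and $j(\omega)=\im(\bar uu')|_{r=X}$. This function is smooth in $(\omega_R,\omega_I)$, so Eq.~(\ref{flux}) gives
\be
j=2Mr_+(\omega_c-\omega_R)+O(\omega_I).
\ee
The function $F$ is real for real $\omega$, and $\partial_\omega F=-2\omega+O(1/r)$. For $X$ and $n$ large, integration of $(\im\bar uu')'=\im F\,|u|^2$ from $X$ to infinity therefore gives
\be
j(\omega_n)=I_n\im\omega_n,\qquad I_n\ge\mu\int_X^\infty|u_n|^2dr .
\ee
By Eq.~(\ref{w0}) the limit of $u_n$ is not square integrable, so $I_n\to\infty$ by Fatou's lemma. Hence $[I_n+O(1)]\im\omega_n=2Mr_+(\omega_c-\re\omega_n)>0$, and these modes grow as well.

\subsection{The range of unstable masses}
\label{sec:count}

Finally let $d>0$ and $\mu>\omega_c$. We fix $m$ and treat all angular branches together, which avoids continuing $\lambda_l$ far from the real axis. We use the energy associated with the Killing field that generates the horizon. Positivity arguments of this kind give the large-mass stability bound of Ref.~\cite{Beyer}, and negativity of this energy was used for anti-de Sitter black holes in Ref.~\cite{Green}.

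Put $z=\omega-\omega_c$, and let the subscript $c$ denote values at $\omega_c$, so that $K_c=am/r_+$. For $\Psi=e^{-i\omega t}u(r,\theta,\phi)$ the field equation reads $T_1(z)u=0$, where
\begin{gather}
T_\eta(z)=\cA-2\eta z\,\cB-z^2\cC,\qquad 0\le\eta\le1,\\
\cA=-\partial_r\Delta\partial_r-\nabla^2+p_c^2(\Delta-a^2\sin^2\theta)-2\alpha_cr-K_c^2\,\frac{r-r_+}{r-r_-},\label{A}\\
\cB=\omega_c\Sigma+K_cr\Big(1+\frac{2M}{r-r_-}\Big),\qquad
\cC=\frac{(\Delta+2Mr)^2}{\Delta}-a^2\sin^2\theta .
\end{gather}
Here $\nabla$ acts on the unit sphere, and $\eta$ is a deformation parameter. The function $\cC$ is comparable to $r^4/\Delta$. The function $\cB$ is real, smooth at $r_+$, and bounded in modulus by a multiple of $\cC$.

We work in $L^2(dr\,d\Omega)$ and write $\cA[u]$ and $\cC[u]$ for the quadratic forms. Let $\mathcal D$ be the space on which
\be
E[u]=\int\big(\Delta|\partial_ru|^2+|\nabla u|^2+r^2|u|^2\big)\,dr\,d\Omega
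\ee
is finite, and let $\cH\subset\mathcal D$ be the space with squared norm $E[u]+\cC[u]$. Near the horizon, in the variable $\sqrt s$, the radial part of $E$ is equivalent to the Dirichlet energy on a plane disc. Rellich's theorem and the weight $r^2$ therefore make the embedding $\mathcal D\subset L^2$ compact, and a logarithmic cutoff shows that $\cH$ is dense in $\mathcal D$. For $\im z>0$, a separated solution of $T_1(z)u=0$ belongs to $\cH$ exactly when it satisfies the two boundary conditions.

Since $p_c^2>0$, there are constants $\kappa,\kappa'>0$ with $\cA[u]+\kappa\|u\|^2\ge\kappa'E[u]$. Thus $\cA$ has discrete spectrum in $L^2$, with a finite number $N$ of negative eigenvalues. We show in three steps that $T_1(z):\cH\to\cH^*$ has exactly $N$ eigenvalues in $\im z>0$, counted with algebraic multiplicity.

\emph{First step: bounds and separation.} For $\im z>0$,
\be\label{coer}
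-\im\frac{(T_\eta(z)+\kappa)[u]}{z}=\im z\,\Big(\frac{\cA[u]+\kappa\|u\|^2}{|z|^2}+\cC[u]\Big).
\ee
So $T_\eta(z)+\kappa$ is invertible by the Lax-Milgram theorem, and its compact perturbation $T_\eta(z)$ is Fredholm of index zero. If $T_\eta(z)u=0$ and $\|u\|=1$, the same identity without $\kappa$ gives $\cA[u]+|z|^2\cC[u]=0$. Hence
\be\label{apriori}
\kappa'E[u]+|z|^2\cC[u]\le\kappa ,
\ee
and the eigenvalues $z$ are bounded uniformly in $\eta$.

The operator $T_\eta(z)$ is the sum of a radial operator and the angular operator $-\nabla^2-a^2(p_c^2-2\eta\omega_cz-z^2)\sin^2\theta$. A resolvent of the latter preserves the finite-dimensional kernel of $T_\eta(z)$, so it has an eigenvector in any nontrivial kernel. The angular eigenspaces are one-dimensional, so this eigenvector is a product $R(r)S(\theta)e^{im\phi}$.

\emph{Second step: the eigenvalues stay away from the real axis.} Suppose that $T_{\eta_n}(z_n)u_n=0$ with $\im z_n>0$, $z_n\to z\in\mathbb R$ and $\eta_n\to\eta$. Take the $u_n$ to be products with normalized factors. By Eq.~(\ref{apriori}) their separation constants are bounded. Along a subsequence these constants converge, and both factors converge in $L^2$. The limit $u=RSe^{im\phi}$ lies in $\mathcal D$, has norm one, and solves the limiting equation.

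The exponents of the radial equation at the horizon are $\pm ih_n$ with $h_n=Mr_+z_n/d$, independently of $\eta$. Since $u_n\in\cH$, we have $R_n=c_ns^{-ih_n}v_n(s)$ with $v_n(0)=1$. The Frobenius series $v_n$ converge uniformly near $s=0$. Since $R\not\equiv0$, it follows that $c_n\to c\ne0$ and $R=c\,s^{-ih}[1+O(s)]$, with $h$ real.

If $z\ne0$, Eq.~(\ref{apriori}) and Fatou's lemma give $\cC[u]<\infty$. This is impossible, because
\be\label{Chor}
\cC=\frac{2M^2r_+^2}{d\,s}+O(1)\qquad(s\to0).
\ee

If $z=0$, then $\cA u=0$, and $u$ is regular at the horizon and decays exponentially. Pair the equation for $u_n$ with $u$. The boundary terms at the horizon are $O(s^{\im h_n})$ and vanish, so after division by $z_n$ we find
\be\label{pair}
2\eta_n\int\cB\,u_n\bar u+z_n\int\cC\,u_n\bar u=0 .
\ee
The first term tends to the real number $2\eta\int\cB|u|^2$. In the second term only the pole in Eq.~(\ref{Chor}) contributes to the limit. For a small fixed $\delta$ it gives
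\be
\lim_{n\to\infty}z_n\,c_n\bar c\;\frac{2M^2r_+^2}{d}\int_0^\delta s^{-1-ih_n}ds=2iMr_+|c|^2 .
\ee
This is not real, which contradicts Eq.~(\ref{pair}).

\emph{Third step: deformation.} We have shown that the eigenvalues of all the $T_\eta$ in $\im z>0$ lie in one compact subset of the open half-plane. We apply the operator Rouch\'e theorem \cite{Gohberg}: if a holomorphic Fredholm family depends continuously on a parameter and remains invertible on a contour, then the total algebraic multiplicity inside the contour is constant. We may therefore count at $\eta=0$.

There the problem $\cA u=z^2\cC u$ is self-adjoint in $L^2(\cC\,dr\,d\Omega)$. Its eigenvalues with $\im z>0$ correspond one to one to the negative values of $z^2$. By the min-max principle their number is the largest dimension of a subspace of $\cH$ on which $\cA$ is negative. Since $\cH$ is dense in $\mathcal D$, this number is $N$.

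It remains to interpret $N$. A null vector of $\cA$ is a scalar cloud, and $\partial\cA/\partial\mu^2=\Sigma\ge r_+^2$. Each eigenvalue of $\cA$ is thus continuous and strictly increasing in $\mu$, and is positive for large $\mu$. If $\mu_1\ge\mu_2\ge\dots>\omega_c$ are the cloud masses for the given $m$ and $q$, repeated according to multiplicity, then
\be\label{count}
N=\#\{j:\mu_j>\mu\}.
\ee

Clouds exist precisely when $\omega_c>0$ and $qQ<M\omega_c$, that is, when $|qQ|<am/r_+$. This agrees with the endpoints of the existence lines found in Ref.~\cite{HuangKS}. To prove it, suppose first that the condition holds. At $\mu=\omega_c$ we then have $p_c=0$ and $\alpha_c>0$. A fixed profile rescaled to $Y\le r\le2Y$ has $\cA[u]\le(\text{const}-2\alpha_cY)\|u\|^2$, which is negative for large $Y$. It remains negative for slightly larger $\mu$, so $\mu_1$ exists.

If the condition fails, then $\alpha_c\le-Mp_c^2$ for every $\mu>\omega_c$. Since $2Mr\ge a^2$ and $-\nabla^2\ge m^2\ge K_c^2$, Eq.~(\ref{A}) gives $\cA>0$. Note also that in this case $qQ<M\mu$ implies $\mu>\omega_c$. Together with Sec.~\ref{sec:mass}, this proves the following.

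\medskip
\noindent\textbf{Result 3.} \emph{Let $0<a<M-b$, and fix $m$ and $q$ with $\omega_c\ge0$. If $\mu>\omega_c$, the number of growing modes, counted with algebraic multiplicity, equals the number of clouds with mass greater than $\mu$. For any $\mu>0$ with $qQ<M\mu$, a growing mode exists if and only if}
\be\label{criterion}
|qQ|<\frac{am}{r_+}\qquad\text{and}\qquad\mu<\mu_1 .
\ee

For a subextremal Kerr black hole and each $m\ge1$, the set of unstable masses is thus exactly the interval $(0,\mu_1)$, and $\mu_1>m\Omega_H$. This contains the conjecture of Ref.~\cite{SR}.

\section{The Eikonal Regime and the Optimal Charge}
\label{sec:eik}

\subsection{Near-extremal black holes}

When $\sigma$ is large, so is $m-\sigma$, and the limit in Eq.~(\ref{ratio1}) becomes
\be\label{eik1}
\tan\Theta=\frac{e^{-2\pi(m-\sigma)}}{4\sigma}\Big[1+O\big(e^{-2\pi(m-\sigma)}+e^{-4\pi\sigma}\big)\Big].
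\ee
The exponent agrees with Eq.~(\ref{old}), but the prefactor is half as large. The discrepancy comes from Eq.~(5.2) of Ref.~\cite{Bernard}, and likewise from Eq.~(50) of Ref.~\cite{Hod}. These equations keep a factor $1+e^{-2\pi(m-\sigma)}$ in a Stirling approximation whose error is much larger than the exponential. The exact modulus (\ref{modXi}) contains the square root of that factor.

The charge can be optimized without any eikonal approximation. The function $1/(e^{2\pi x}+1)$ is strictly convex for $x>0$, so the integral in Eq.~(\ref{Theta}) increases strictly with $\sigma$ for $0<\sigma<m$. By Eq.~(\ref{sigbound}), at fixed $m$ the supremum of the ratio (\ref{ratio1}) is approached for
\be\label{opt1}
l=m,\qquad qQ=0,\qquad\mu\to\omega_c^+,\qquad\sigma^2\to\frac{am^2}{2M}-m-\frac14 ,
\ee
provided that the last quantity is positive.

\subsection{Arbitrary spin}

We now evaluate $\cG$ in Result 2 for a fixed black hole. Let $m\to\infty$, and let $\mu/m$, $q/m$ and $l/m$ tend to limits for which the inequalities $qQ<M\mu$ and $0<\mu<\omega_c$ remain strict. At $\omega=\mu$ we have $K=2M\mu-qQ$, and therefore
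\be\label{Krange}
|qQ|<K<\frac{am}{r_+},\qquad \alpha_0=\frac{K^2-q^2Q^2}{4M}.
\ee
With $dy=dr/\Delta$, the radial equation is
\be\label{V}
R_{yy}+VR=0,\qquad V=(Kr-am)^2+\Big[\frac{K^2-q^2Q^2}{2M}\,r-\lambda\Big]\Delta,\qquad\lambda=l(l+1).
\ee
The cubic $V$ is positive at $r_+$ and for large $r$, and negative for large $-r$. It is also negative at $r_0=am/K>r_+$, because $K^2r_0/2M<m^2/2$. So $V$ has exactly two zeros outside the horizon. Both are simple, and $r_+<r_1<r_0<r_2$.

We use the barrier-penetration theorem of Liouville-Green theory (Ref.~\cite{Olver}, Chap.~13). It applies to $R_{yy}+m^2fR=0$ when $f$ is real and smooth, has exactly two zeros, both simple, and is negative between them. At both ends of the interval, $\int f^{1/2}dy$ must diverge and $\int|f^{-1/4}(f^{-1/4})_{yy}|\,dy$ must converge. Consider the solution which is a pure traveling wave at one end. The flux of that wave, divided by the flux of the stronger wave at the other end, is $\exp(-2m\int\sqrt{-f}\,dy)[1+O(1/m)]$, uniformly for compact families of such $f$.

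For $f=V/m^2$ the first integral diverges at both ends. The integrand of the second, taken with respect to $dr$, is bounded at $r_+$ and is $O(r^{-3/2})$ at infinity. The flux ratio in question is $1-1/\cG$. Hence the factor which enters Eq.~(\ref{ratio2}) is
\be\label{eik2}
\ln\cG=e^{-2\cS}\,[1+O(1/m)],\qquad\cS=\int_{r_1}^{r_2}\frac{\sqrt{-V}}{\Delta}\,dr .
\ee

Next we minimize $\cS$ at fixed $m$. At fixed $K$, Eq.~(\ref{V}) shows that $-V$ increases pointwise with $\lambda$ and with $q^2Q^2$. The optimal choice is therefore $l=m$ and $qQ=0$, whatever the spin. More precisely $\cS>\cS_0(K)$, where $\cS_0$ is computed with $qQ=0$ and $\lambda=m^2$. For $l=m$ and $qQ=0$ the two agree to leading order in $m$.

For these values $V$ vanishes at $r=0$, so that
\be
-V=\frac{K^2}{2M}\,r(r-r_1)(r_2-r),\qquad
\frac{d\cS_0}{dK}=-\int_{r_1}^{r_2}\Big(\frac{Kr}{2M}+\frac{rP}{\Delta}\Big)\frac{dr}{\sqrt{-V}} .
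\ee
The second term of the integrand changes sign, and we transform it by contour integration. Take the branch of $\sqrt V$ in the upper half-plane which is positive on $(0,r_1)$. It equals $i\sqrt{-V}$ for $r<0$ and $-i\sqrt{-V}$ on $(r_1,r_2)$, and it is real for $r>r_2$. Near $r_\pm$ it equals $-P[1+O(\Delta)]$, so the residues of $rP/(\Delta\sqrt V)$ add up to $-1$. This function is $O(r^{-3/2})$ at infinity, so its integral along the upper side of the real axis vanishes. The imaginary part of that statement is
\be
\int_{r_1}^{r_2}\frac{rP\,dr}{\Delta\sqrt{-V}}=\int_{-\infty}^0\frac{rP\,dr}{\Delta\sqrt{-V}}-\pi .
\ee
Thus $d\cS_0/dK=\pi-J_1-J_2$. With $\bar r=(r_1+r_2)/2$, the two integrals satisfy
\begin{align}
J_1&=\int_{r_1}^{r_2}\sqrt{\frac{r}{2M(r-r_1)(r_2-r)}}\,dr
\ge\frac{\pi(\sqrt{r_1}+\sqrt{r_2})}{2\sqrt{2M}}\ge\frac\pi2\sqrt{\frac{\bar r}{M}},\\
J_2&=\int_0^\infty\frac{\sqrt{2Mx}\,(x+r_0)\,dx}{(x+r_+)(x+r_-)\sqrt{(x+r_1)(x+r_2)}}
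\ge\int_0^\infty\frac{\sqrt{2Mx}\,dx}{(x+\bar r)^2}=\frac\pi2\sqrt{\frac{2M}{\bar r}} .
\end{align}
The first line uses the concavity of $\sqrt r$. The second uses $r_0>r_+$, $r_-<\bar r$ and the arithmetic-geometric mean inequality. It follows that $J_1+J_2\ge2\sqrt{J_1J_2}\ge2^{1/4}\pi>\pi$, so $\cS_0$ decreases strictly with $K$.

The infimum $\cS_*$ of $\cS_0$ is therefore its limit as $K\to am/r_+$. If $d>0$, then $r_1\to r_+$, and the integrand is dominated by $m/\sqrt\Delta$. This gives
\be\label{Sstar}
\cS_*=\frac{am}{r_+}\int_{r_+}^{r_2}\sqrt{\frac{r(r_2-r)}{2M(r-r_+)}}\,\frac{dr}{r-r_-},\qquad r_2=r_-+\frac{4Md}{r_-}.
\ee
If $d=0$, we substitute $s=|g|/x$ before taking the limit. Integrating between the zeros of the radicand, we find
\be\label{Sext}
\cS_*=\int\sqrt{2mx-x^2-\frac{am^2}{2M}}\;\frac{dx}{x}=\pi m\Big(1-\sqrt{\frac{a}{2M}}\Big).
\ee

\medskip
\noindent\textbf{Result 4.} \emph{For every spin $0<a\le M-b$, the eikonal growth rates of the modes of Result 2 are given by Eqs.~(\ref{ratio2}) and (\ref{eik2}). One always has $\cS>\cS_*$, and to leading order in $m$ this bound is approached for $l=m$, $qQ=0$ and $\mu\to m\Omega_H$.}
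\medskip

Equation (\ref{Sext}) equals $\pi(m-\sigma)$ for the leading-order value of $\sigma$ in Eq.~(\ref{opt1}). The two families of modes therefore have the same optimal exponent at extremality. For an extremal Kerr black hole, $a=M$ and $m=2M\mu$, and we recover the factor $e^{-2\pi(2-\sqrt2)M\mu}$ of Zouros and Eardley \cite{Zouros}, in the form quoted in Refs.~\cite{Hod,Bernard}.

\section{Summary and Discussion}
\label{sec:sum}

We have derived two exact limiting laws for the growth of a charged massive scalar field around a Kerr-Sen black hole. Equation (\ref{ratio1}) extends the near-extremal formula of Ref.~\cite{Bernard} to finite field mass and corrects its prefactor. Equation (\ref{ratio2}) holds for every spin and shows that no rotating Kerr-Sen black hole is stable against a massive scalar field. For subextremal black holes, the scalar clouds determine where the instability ends and, when $\mu>\omega_c$, how many modes grow.

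Both laws depend nonmonotonically on the field charge, in line with the expectation of Ref.~\cite{Bernard}. The optimum at fixed $m$, however, is a neutral field, in contrast with the Kerr-Newman result \cite{Hod}. The reason is visible in Eq.~(\ref{Krange}). At fixed $K$ the charge enters the threshold equation only through $-q^2Q^2$, so a charge of either sign raises the barrier.

Three limitations should be noted. First, both laws concern high overtones, and the eikonal limit is taken after the limit $n\to\infty$. They do not identify the fastest mode at small $m$, for which Kerr-Newman numerics favor a small nonzero charge \cite{HuangKN}. Second, the count (\ref{count}) has been proved only for subextremal black holes. Third, we have not decided whether a given $m$ is stable when both $\mu\le\omega_c$ and $qQ\ge M\mu$, where the electric repulsion at large distance is at least as strong as gravity. By Result 2 the black hole is unstable in that case too, through modes with the opposite sign of the frequency.

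\end{document}
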